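\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\CC{\mathbb{C}}\def\RR{\mathbb{R}}\def\QQ{\mathbb{Q}}\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\Dc{\mathcal{D}}\def\Gc{\mathcal{G}}\def\Kc{\mathcal{K}}\def\Lc{\mathcal{L}}
\def\Mc{\mathcal{M}}\def\Nc{\mathcal{N}}\def\Oc{\mathcal{O}}\def\Pc{\mathcal{P}}
\def\Vc{\mathcal{V}}\def\Wc{\mathcal{W}}
\def\tr{\operatorname{tr}}\def\pr{\operatorname{pr}}
\def\la{\langle}\def\ra{\rangle}\def\oo{\infty}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exas}[equation]{Examples}

\begin{document}

\title{$G$-functions and iterated Hadamard products}
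\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that $G$-functions, and even diagonals of rational functions, are not generated by
algebraic and hypergeometric series under sums, products and Hadamard products, iterated in any
order and to any depth. So Siegel's problem has a negative answer when both multiplications of
power series are allowed. For example, the generating series of the Franel numbers is
transcendental over all the series so obtained. The answer stays negative if one adjoins finitely
many arbitrary convergent $D$-finite series and all algebraic pullbacks of hypergeometric series of
bounded order. The obstruction is given by the eigenvalues of monodromy along circles and around
logarithmic spirals.
\end{abstract}

\addtocounter{section}{-1}
\tableofcontents

\section{Introduction}

The $G$-functions of C. L. Siegel form a ring in two ways. Besides the usual product, they are
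closed under the Hadamard product $\sum a_nz^n\odot\sum b_nz^n=\sum a_nb_nz^n$, see \cite{andre}.
The simplest $G$-functions are the algebraic and the hypergeometric series, and by using the two
products alternately one obtains many more. On the level of local systems the two products become
the tensor product and the convolution, and a great deal can be built with operations of this kind.
N. Katz \cite{katz} obtained all irreducible rigid local systems from those of rank one by middle
convolutions and tensor products. Similar constructions give many Calabi-Yau operators
\cite{BR, reiter}.

\vskip .2cm

So one can ask whether {\em every} $G$-function comes from algebraic and hypergeometric series by
finitely many sums, products and Hadamard products. We prove here that this is not so, already for
diagonals of rational functions, and that no finite number of further generators can help.

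\vskip .2cm

We have not seen the question in print in this generality, but it has been studied for each of the
two products separately. For the usual product it is a version of Siegel's problem \cite{siegel}.
That problem was posed for $E$-functions and answered in the negative by J. Fres\'an and P. Jossen
\cite{FJ}. Its analog for $G$-functions, with algebraic substitutions allowed in the generators, was
formulated by S. Fischler and T. Rivoal \cite{FR} and answered in the negative by J. Fres\'an,
Y. H. J. Lam and Y. Qin \cite{FLQ}. Both proofs use the fact that tensor products create no new simple
factors in differential Galois groups. Hadamard products do create them: the Hadamard powers of a
single algebraic series have symplectic groups of arbitrarily large rank.

\vskip .2cm

For the Hadamard product, J.-P. Allouche and M. Mend\`es France \cite{AMF} defined the grade of a
series as the least number of algebraic series whose Hadamard product it is. T. Rivoal and J. Roques
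\cite{RR} found a globally bounded hypergeometric series of infinite grade, assuming the
Rohrlich-Lang conjecture. A. Harder and J. Kramer-Miller \cite{HKM} proved that the finite grades are
unbounded. These results concern one Hadamard product of algebraic series, and the examples just
mentioned are among our generators. To our knowledge, no obstruction to an expression alternating the
two products was available.

\vskip .2cm

Our results are as follows. The series $\sum_n\sum_k\binom nk^3z^n$ and other Ap\'ery-like series are
transcendental over everything that can be built from algebraic and hypergeometric series by the two
products (Theorem \ref{thm:apery}). There is an explicit sequence of diagonals in which each term is
transcendental over everything built in this way with the help of all the other terms
(Corollary \ref{cor:indep}). Some diagonals are missed even if we admit all algebraic pullbacks of
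hypergeometric series of order at most $N$, for any fixed $N$ (Theorem \ref{thm:pullback}).

\vskip .2cm

The method is to regard $\CC^\times$ as a flat cylinder, whose straight lines are the circles
$|z|=r$, the rays and the logarithmic spirals. For each direction we look at the eigenvalues of
monodromy around entire lines of that direction. We show that under convolution, just as under the
tensor product, these eigenvalues can only be multiplied with one another. For algebraic and
hypergeometric series they are roots of unity.

\vskip .2cm

The behavior of monodromy around a {\em single} singular point of a Hadamard product is classical,
see \cite{jungen, PM}. For the additive group, the principle that convolution acts separately on each
family of parallel lines belongs to J. \'Ecalle's alien calculus \cite{ecalle}. It was established for
perverse sheaves, with any number of singular points on a line, by M. Kapranov and Y. Soibelman
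\cite[\S 2.3]{KS}, as the multiplicativity of Stokes operators. Our Theorem \ref{thm:conv} is a form of
this principle which is valid on the cylinder as well. We state it for closed loops, since monodromy along
closed loops is also compatible with the tensor product, and we give a direct proof.

\vskip .2cm

We do not treat expressions in which arbitrary algebraic substitutions occur {\em between} Hadamard
products: such substitutions destroy our invariant. Also, because of the bound on the order,
Theorem \ref{thm:pullback} does not contain the theorem of \cite{FLQ}.

\vskip .2cm

There are three chapters. Chapter \ref{sec:ls} contains the preliminaries: \S\ref{subsec:closure}
defines the class of series in question, \S\ref{subsec:conv} recalls the convolution of local systems,
and \S\ref{subsec:series} relates the two. In Chapter \ref{sec:lines} we define the invariant
(\S\ref{subsec:inv}), study it under convolution (\S\ref{subsec:main}) and deduce the obstruction for
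power series (\S\ref{subsec:obstr}). Chapter \ref{sec:appl} proves the three results above. It ends,
in \S\ref{subsec:hurwitz}, with an additive counterpart concerning $E$-functions.


\section{Power series and convolution of local systems}\label{sec:ls}

\subsection{The problem: two products of power series}\label{subsec:closure}

\paragraph{Generalities.}
Let $\Dc$ be the set of convergent power series in $z$ over $\CC$ which are $D$-finite, i.e., satisfy
a nonzero linear differential equation with polynomial coefficients. It contains the algebraic series.
It is closed under sums, products, Hadamard products, differentiation, integration and substitution of
algebraic series vanishing at $0$, see \cite{stanley}. All $G$-functions lie in $\Dc$.

The {\em diagonal} of a rational function $\sum c_{i_1,\dots,i_m}x_1^{i_1}\cdots x_m^{i_m}$, regular at
the origin, is the series $\sum_n c_{n,\dots,n}z^n$. If the coefficients are algebraic numbers, it is a
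$G$-function \cite{andre, lipshitz}.

By a {\em hypergeometric series of order} $n$ we mean
\[
{}_nF_{n-1}(a_1,\dots,a_n;b_1,\dots,b_{n-1};z),\qquad a_i\in\QQ,\quad b_j\in\QQ\setminus\ZZ_{\le0}.
\]
It satisfies the hypergeometric equation of order $n$. This equation is singular only at $0,1,\oo$, its
exponents are rational, and its monodromy around $1$ is the identity on a hyperplane \cite[\S2]{BH}.

\paragraph{The Hadamard closure.}
As our results are negative, we allow more operations than the question requires.

\begin{defi}\label{def:closure}
The {\em Hadamard closure} $\la\Gc\ra$ of a subset $\Gc\subset\Dc$ is the smallest
$\CC[z]$-subalgebra $R\subset\Dc$ which contains $\Gc$ and all hypergeometric series and has the
following properties:
\begin{itemize}
\item[(H1)] $R$ is closed under the Hadamard product.
\item[(H2)] For $f\in\Dc$, we have $f\in R$ if and only if $f'\in R$.
\item[(H3)] For $f\in\Dc$, $\lambda\in\CC^\times$ and $k\geq1$, we have $f(z)\in R$ if and only if
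$f(\lambda z^k)\in R$.
\item[(H4)] Each $f\in\Dc$ which is algebraic over $R$ lies in $R$.
\end{itemize}
\end{defi}

\noindent Thus $\la\emptyset\ra$ contains all algebraic series and every expression in algebraic and
hypergeometric series formed with $+$, $\times$ and $\odot$. By (H4), a series $f\in\Dc$ which does not
lie in $\la\Gc\ra$ is transcendental over $\la\Gc\ra$.

\subsection{Convolution on the plane and on the cylinder}\label{subsec:conv}

Let $X$ be either the plane $\CC$ or the cylinder $\CC/2\pi i\ZZ$, with coordinate $w$, group law $+$
and the Euclidean metric. We identify the cylinder with $\CC^\times$ by $z=e^w$.

By a {\em local system on $X$ with singularities in} a finite set $S$ we mean a local system of
finite-dimensional $\CC$-vector spaces on $X\setminus S$. We identify it with its restriction to the
complement of any larger finite set.

Let $\Lc$, $\Mc$ be local systems with singularities in $S$, $S'$ respectively. Put
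\[
Y=\{(w,u)\in X\times X:\ w\notin S+S',\ u\notin S,\ w-u\notin S'\}.
\]
Let $\Kc$ be the local system on $Y$ with stalks $\Lc_u\otimes\Mc_{w-u}$. The fiber $Y_w$ of the
projection $\pr:Y\to X\setminus(S+S')$ is the complement of the disjoint finite sets $S$ and $w-S'$. So
$\pr$ is a locally trivial fibration. The {\em convolution}
\[
\Lc*\Mc\,=\,R^1\pr_!\Kc
\]
is therefore a local system with singularities in $S+S'$. By Poincar\'e duality it is identified with the
local system of twisted homology groups $H_1(Y_w,\Kc)$. Note that the definition uses only the structure
of a topological group on $X$.

\subsection{The local system of a power series}\label{subsec:series}

In this section $X=\CC^\times$. Let $f\in\Dc$, and let $S$ be the set of nonzero singular points of an
equation for $f$. A {\em branch} of $f$ is a germ obtained by continuing $f$ along a path in
$\CC^\times\setminus S$ which starts near $0$. The branches span a local system $\Vc_f$ inside the sheaf
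$\Oc$ of holomorphic functions. The points of $S$ at which $\Vc_f$ has nontrivial local monodromy will be
called the {\em singular points} of $f$.

\begin{prop}\label{prop:series}
Let $f,g\in\Dc$.

(a) $\Vc_{f+g}$, $\Vc_{fg}$ and $\Vc_{f\odot g}$ are subquotients of $\Vc_f\oplus\Vc_g$,
$\Vc_f\otimes\Vc_g$ and $\Vc_f*\Vc_g$ respectively.

(b) $\Vc_{f'}$ is the quotient of $\Vc_f$ by a constant local system.

(c) $\Vc_{f(\lambda z^k)}$ is the pullback of $\Vc_f$ under $z\mapsto\lambda z^k$.
\end{prop}

\noindent{\sl Proof:} (a) Let $\Nc$ be a local system and $I:\Nc\to\Oc$ a morphism of sheaves of vector
spaces. By the identity theorem the kernel of $I$ is a local system. Hence the image is a local system
too, and its parallel transport is analytic continuation. If the image contains one branch of a series
$h$, then it contains $\Vc_h$, so $\Vc_h$ is a subquotient of $\Nc$.

For $f+g$ and $fg$ we take as $I$ the addition and the multiplication of germs. For $f\odot g$, represent
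a class in $H_1(Y_z,\Kc)$ by a twisted cycle $\sum_j\sigma_j\otimes(\varphi_j\otimes\psi_j)$, where the
$\sigma_j$ are paths. Send it to the germ at $z'=z$ of
\[
\frac1{2\pi i}\sum_j\int_{\sigma_j}\varphi_j(u)\,\psi_j(z'/u)\,\frac{du}u .
\]
By the Cauchy theorem this depends only on the class. The same chain represents the parallel transport
of the class to nearby fibers, so we get a morphism $I:\Vc_f*\Vc_g\to\Oc$. For $|z|\ll r\ll1$, the circle
$|u|=r$ with the coefficient $f\otimes g$ is a twisted cycle, and its image is $f\odot g$.

(b) Differentiation maps $\Vc_f$ onto $\Vc_{f'}$, and its kernel consists of constants.

(c) A path from a point near $0$ to $\lambda z^k$ has a lift ending at $z$, and this lift also starts
near $0$. So the branches of $f(\lambda z^k)$ are exactly the pullbacks of the branches of $f$. \qed


\section{Monodromy around straight lines}\label{sec:lines}

\subsection{Lines, spirals and circles}\label{subsec:inv}

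\paragraph{The loops.}
A {\em direction} is a real line $\theta\subset\CC$ through the origin. A {\em $\theta$-line} is a
translate of the image of $\theta$ in $X$. On the cylinder the direction $i\RR$ will be called
{\em circular}: its lines are the circles $|z|=r$. In all other cases a $\theta$-line is a closed subset of
$X$ homeomorphic to $\RR$. In $\CC^\times$ it is a ray or a logarithmic spiral.

Given a finite set $S\subset X$, we define the {\em $\theta$-loops} in $X\setminus S$ as follows.
\begin{itemize}
\item If $\theta$ is circular, they are the $\theta$-lines which avoid $S$.
\item Otherwise there is one loop $\gamma_\ell$ for each $\theta$-line $\ell$. It is the boundary of a
thin neighborhood of a segment of $\ell$ which contains {\em all} of $\ell\cap S$. The neighborhood must
contain no other points of $S$.
\end{itemize}
The free homotopy class of $\gamma_\ell$ depends only on $\ell$ and $S$. For a given $\theta$ the
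$\theta$-loops fall into finitely many free homotopy classes.

\paragraph{The spaces of eigenvalues.}
Let $\EE$ be the quotient of $\CC^\times$ by the group of all roots of unity. It is uniquely divisible,
so it is a $\QQ$-vector space. We write it additively.

\begin{defi}
For a local system $\Lc$ we denote by $E_\theta(\Lc)\subset\EE$ the subspace spanned by the eigenvalues
of the monodromy of $\Lc$ along all $\theta$-loops.
\end{defi}

\noindent This space is finite-dimensional and does not change if $S$ is enlarged. It is zero if and only
if all these eigenvalues are roots of unity.

\begin{prop}\label{prop:easy}
(a) For an exact sequence $0\to\Lc'\to\Lc\to\Lc''\to0$ we have
$E_\theta(\Lc)=E_\theta(\Lc')+E_\theta(\Lc'')$.

(b) We have $E_\theta(\Lc\otimes\Mc)\subset E_\theta(\Lc)+E_\theta(\Mc)$.

(c) On $\CC^\times$, the space $E_\theta$ is unchanged by pullback under $z\mapsto\lambda z^k$.
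\end{prop}

\noindent{\sl Proof:} Parts (a) and (b) are clear once we use a common set $S$. In (c) the map is
$w\mapsto kw+\log\lambda$. It sends $\theta$-lines onto $\theta$-lines, and each $\theta$-line is such an
image. For non-circular $\theta$ it is injective on a thin neighborhood of a segment, so it maps
$\theta$-loops homeomorphically onto $\theta$-loops. A circle is mapped onto a circle with degree $k$, which
replaces the eigenvalues by their $k$th powers. \qed

\paragraph{Spirals through two points.}
Two points of $\CC^\times$ with different absolute values lie on infinitely many spirals. Let $a,b\in S$
with $|a|<|b|$, and assume that the annulus $|a|\le|z|\le|b|$ contains no other points of $S$. Fix a value
of $\log(b/a)$ and put, for $m\in\ZZ$,
\begin{equation}\label{eq:spirals}
\theta_m=\RR\cdot\bigl(\log(b/a)+2\pi im\bigr),\qquad \ell_m=a\exp(\theta_m).
\end{equation}
Choose a base point on $\ell_0$ strictly between $a$ and $b$. Let $T_a$ be the monodromy of $\Lc$ along
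the loop which follows $\ell_0$ towards $a$, goes once around $a$ counterclockwise and comes back. Define
$T_b$ in the same way. Let $C$ be the counterclockwise monodromy along the circle $|z|=r$ through the base
point.

\begin{lem}\label{lem:wind}
If $\ell_m\cap S=\{a,b\}$, then the monodromy along $\gamma_{\ell_m}$ is conjugate to
$T_a\,C^{\pm m}\,T_b\,C^{\mp m}$. The sign depends only on the convention for composing loops.
\end{lem}

\noindent{\sl Proof:} The arc of $\ell_m$ from $a$ to $b$ is isotopic, inside the annulus, to the arc
which follows $\ell_0$ to the base point, makes $m$ turns close to the circle $|z|=r$, and then follows
$\ell_0$ to $b$. The boundary of a neighborhood of this arc is the product of the two loops which go from
the base point along the arc and around its ends. \qed

\subsection{Behavior under convolution}\label{subsec:main}

\begin{thm}\label{thm:conv}
For any local systems $\Lc,\Mc$ on $X$ and any direction $\theta$ we have
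\[
E_\theta(\Lc*\Mc)\,\subset\,E_\theta(\Lc)+E_\theta(\Mc).
\]
\end{thm}

\paragraph{Cutting the fibration into products.}
We keep the notation of \S\ref{subsec:conv}. Let $\gamma\subset X\setminus(S+S')$ be a simple closed
curve and $Y_\gamma=\pr^{-1}(\gamma)$. By a {\em product piece} we mean a locally closed subset
$Z\subset Y_\gamma$ with a homeomorphism $Z\simeq\gamma\times F$ over $\gamma$. Here $F$ is a manifold,
possibly with boundary, with finitely many components. The loops $\gamma\times\{x\}$ will be called the
{\em orbits} of $Z$.

\begin{lem}\label{lem:cut}
Suppose that $Y_\gamma$ has a finite filtration by closed subsets whose successive differences are product
pieces. Then each eigenvalue of $\Lc*\Mc$ along $\gamma$ is an eigenvalue of $\Kc$ along one of their
orbits.
\end{lem}

\noindent{\sl Proof:} For a piece $Z$, transport along the orbits is an automorphism $\tau$ of the local
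system $\Kc|_F$. The sheaf $R^j\pr_!(\Kc|_Z)$ is a local system on $\gamma$ with stalk $H^j_c(F,\Kc)$, and
its monodromy is induced by $\tau$. The product of the characteristic polynomials of $\tau$ on the
components of $F$ annihilates $\tau$, so it annihilates this monodromy. It remains to apply base change for
$\pr_!$ and the long exact sequence of a closed subset and its complement. \qed

\paragraph{Proof of Theorem \ref{thm:conv} for the circular direction.}
We use multiplicative notation. Let $\gamma=\{|z|=r\}$ avoid $S\cdot S'$. Then $r\ne|s|\,|s'|$ for all
$s\in S$, $s'\in S'$. So the closed subsets
\[
Z=\{|u|=|s|\text{ for some }s\in S\},\qquad Z'=\{|z/u|=|s'|\text{ for some }s'\in S'\}
\]
of $Y_\gamma$ are disjoint. Both $Z$ and $Y_\gamma\setminus(Z\cup Z')$ are product pieces with orbits
$u=\text{const}$. Along such an orbit $z/u$ runs once around a circle avoiding $S'$, so the eigenvalues of
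$\Kc$ lie in $E_\theta(\Mc)$. Likewise $Z'$ is a product piece with orbits $z/u=\text{const}$, and the
eigenvalues along them lie in $E_\theta(\Lc)$. Now apply Lemma \ref{lem:cut}. \qed

\paragraph{Proof of Theorem \ref{thm:conv} for the other directions.}
We first compress $X$ along $\theta$, so that the singular points on each line come close together.

An automorphism of $X$ as a real Lie group commutes with convolution and takes the loops of one direction
to those of its image. Write $w=x+iy$. Using a rotation of the plane, or a shear $(x,y)\mapsto(x,y-cx)$ of
the cylinder, we can assume that $\theta=\RR$.

Fix a horizontal line $\ell$, and let $\omega$ be its point with $x=0$. Consider the finite set
\[
P=\{i\operatorname{Im}s:\ s\in S\}\ \cup\ \{\omega-i\operatorname{Im}s':\ s'\in S'\}\ \subset\ X.
\]
Choose $\varepsilon>0$ so that the closed disks of radius $4\varepsilon$ centered at the points of $P$ are
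embedded and pairwise disjoint. Put $\rho=\varepsilon/4$. The automorphism $(x,y)\mapsto(\delta x,y)$
does not change $\ell$, $\omega$ or $P$. Taking $\delta>0$ small, we can assume that $|x|<\rho$ on $S$ and on
$S'$. Then the following holds.
\begin{itemize}
\item[(1)] Each point of $S$ is at distance $<\rho$ from some $\alpha\in P$ and lies on the same
horizontal line. So a loop going once around the annulus $\rho<|u-\alpha|\le4\varepsilon$ is homotopic to a
$\theta$-loop for $\Lc$.
\item[(2)] The same is true for $S'$ and $\Mc$, with the centers $\omega-\alpha$ in place of $\alpha$.
\item[(3)] The points of $S+S'$ on $\ell$ are at distance $<\varepsilon/2$ from $\omega$, and the other
points of $S+S'$ are at distance $>8\varepsilon$. So $\gamma_\ell$ is homotopic to the circle
$\gamma=\{w=\omega+t:\ |t|=\varepsilon\}$.
\end{itemize}

Next, we cut $Y_\gamma$. Near $\alpha\in P$ write $u=\alpha+s$, so that $w-u=(\omega-\alpha)+(t-s)$. Define
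the following subsets of $Y_\gamma$:
\[
\begin{gathered}
Z^1_\alpha=\{|s|\le\rho\},\qquad Z^2_\alpha=\{|t-s|\le\rho\},\qquad
Z^3_\alpha=\{\rho<|s|\le2\varepsilon,\ |t-s|>\rho\},\\
Z^0=\{|u-\alpha|>2\varepsilon\text{ for all }\alpha\in P\}.
\end{gathered}
\]
Since $|t|=4\rho$, they form a partition of $Y_\gamma$. The sets $Z^1_\alpha$, $Z^2_\alpha$ and
$Z^1_\alpha\cup Z^2_\alpha\cup Z^3_\alpha$ are closed, so the partition comes from a filtration by closed
subsets. Each of its members is a product piece:
\begin{itemize}
\item On $Z^1_\alpha$ take the orbits $s=\text{const}$. Then $u$ is fixed, while $t-s$ goes once around
$0$ with $3\rho\le|t-s|\le5\rho$. By (2), the eigenvalues of $\Kc$ lie in $E_\theta(\Mc)$.
\item On $Z^2_\alpha$ take the orbits $t-s=\text{const}$. In the same way, by (1), the eigenvalues lie in
$E_\theta(\Lc)$.
\item On $Z^3_\alpha$ take the orbits $s/t=\text{const}$. Then both $s$ and $t-s$ make one turn around $0$
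along circles with radii in $(\rho,3\varepsilon]$. By (1) and (2), the monodromy of $\Kc$ is the tensor
product of monodromies of $\Lc$ and $\Mc$ along $\theta$-loops.
\item On $Z^0$ take the orbits $u=\text{const}$. For all $|t|\le\varepsilon$ the point $\omega+t-u$ is at
distance $>\varepsilon$ from each center $\omega-\alpha$. So the loop described by $w-u$ bounds a disk
avoiding $S'$, and the monodromy of $\Kc$ is trivial.
\end{itemize}
By (3) and Lemma \ref{lem:cut}, the eigenvalues of $\Lc*\Mc$ along $\gamma_\ell$ lie in
$E_\theta(\Lc)+E_\theta(\Mc)$. \qed

\subsection{The obstruction for power series}\label{subsec:obstr}

For $f\in\Dc$ we write $E_\theta(f)=E_\theta(\Vc_f)$.

\paragraph{Algebraic dependence.}
The next statement takes care of the property (H4).

\begin{prop}\label{prop:alg}
Let $f,h_0,\dots,h_d\in\Dc$ satisfy $\sum_jh_jf^j=0$ with $h_d\neq0$. Then
$E_\theta(f)\subset\sum_jE_\theta(h_j)$.
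\end{prop}

\noindent{\sl Proof:} Put $E=\sum_jE_\theta(h_j)$. Take a set $S$ common to all these series, a
$\theta$-loop $\gamma$ and a point $z_0\in\gamma$. Let $R\subset\Oc_{z_0}$ be the algebra generated by all
the branches of $f$ and of the $h_j$. It has no zero divisors. Continuation along $\gamma$ is an
automorphism of $R$, and $R$ is a union of finite-dimensional invariant subspaces.

For $c\in\EE/E$ let $R_c$ be the sum of the generalized eigenspaces whose eigenvalues have class $c$. This
is a grading of the algebra $R$. The branches of the $h_j$ lie in $R_0$. So each branch $\varphi$ of $f$
satisfies an equation $\sum_j\widetilde h_j\varphi^j=0$ with $\widetilde h_j\in R_0$ and
$\widetilde h_d\ne0$.

Suppose that $\varphi$ has a nonzero component of some degree $c\neq0$. Order the $\QQ$-vector space
$\EE/E$, compatibly with addition, so that $c>0$. Then the highest component $\varphi_{c'}$ of $\varphi$ has
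degree $c'>0$. The component of degree $dc'$ in the equation is $\widetilde h_d\,\varphi_{c'}^d\ne0$, a
contradiction. Hence the stalk of $\Vc_f$ lies in $R_0$, as claimed. \qed

\paragraph{The invariant of the Hadamard closure.}
We can now combine all the operations.

\begin{thm}\label{thm:obstr}
Let $f\in\la\Gc\ra$. Then there is a finite subset $\Gc_0\subset\Gc$ such that
\[
E_\theta(f)\,\subset\,\sum_{g\in\Gc_0}E_\theta(g)\qquad\text{for all directions }\theta.
\]
In particular, $E_\theta(f)=0$ for all $\theta$ if $f\in\la\emptyset\ra$.
\end{thm}

\noindent{\sl Proof:} Let $R$ be the set of $f\in\Dc$ for which such a $\Gc_0$ exists. It contains $\Gc$
and the polynomials. For a hypergeometric series we can take $S=\{1\}$. Then each $\theta$-loop is either
contractible or homotopic to a small loop around one of $0,1,\oo$. The exponents there are rational, so
$E_\theta=0$ and the series lies in $R$.

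By Propositions \ref{prop:series} and \ref{prop:easy}, $R$ is an algebra satisfying (H2) and (H3). Together
with Theorem \ref{thm:conv} they give (H1). Proposition \ref{prop:alg} gives (H4). So $R\supset\la\Gc\ra$.
\qed


\section{Applications to $G$-functions}\label{sec:appl}

\subsection{Ap\'ery-like series}\label{subsec:apery}

Let $A,B,\lambda\in\CC$ with $B\ne0$. As in \cite{zagier}, consider the series $f=\sum u_nz^n$ defined by
\[
(n+1)^2u_{n+1}=(An^2+An+\lambda)\,u_n-Bn^2u_{n-1},\qquad u_{-1}=0,\quad u_0=1.
\]

\begin{thm}\label{thm:apery}
Suppose that the roots $a,b$ of $1-Az+Bz^2$ satisfy $|a|<|b|$, and that the radius of convergence of $f$ is
less than $|b|$. Then $f$ is transcendental over $\la\emptyset\ra$.
\end{thm}

\begin{exas}
(a) The sequences
\[
\sum_k\binom nk^3,\qquad \sum_k\binom nk^2\binom{2k}k,\qquad \sum_k\binom nk^2\binom{n+k}k
\]
correspond to $(A,B,\lambda)=(7,-8,2)$, $(10,9,3)$ and $(11,-1,3)$, see \cite{zagier}. In each case
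$|a|<1\le|b|$ and $u_n\ge2^n$, so the theorem applies. The first sequence consists of the Franel numbers. Its
generating series is the diagonal of $1/\bigl(1-r(1+s)(1+t)(1+st)\bigr)$. This answers the question of the
Introduction.

\vskip .2cm

(b) Let $u_n$ be the second sequence. The generating series of closed walks on the lattice $\ZZ^3$ is
$\sum\binom{2n}nu_nz^{2n}$. Its Hadamard product with ${}_2F_1(1,1;\frac12;z^2/4)$ is $f(z^2)$. So it is also
transcendental over $\la\emptyset\ra$.
\end{exas}

\noindent{\sl Proof of Theorem \ref{thm:apery}:} The series $f$ satisfies
\[
\bigl(z(1-Az+Bz^2)f'\bigr)'+(Bz-\lambda)f=0 .
\]
This equation is Fuchsian, with exponents $(0,0)$ at each of $0,a,b$ and $(1,1)$ at $\oo$. So all four local
monodromies are unipotent and nontrivial, and the monodromy group lies in $SL_2$. A solution which is
single-valued near one of $0,a,b$ is holomorphic there. A solution which is single-valued near $\oo$ vanishes
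there. An invariant line would thus be spanned by an entire function vanishing at $\oo$, which is impossible.
Hence the local system of solutions is irreducible and equal to $\Vc_f$.

We use the notation of Lemma \ref{lem:wind}, with $S=\{a,b\}$. Let $[\ ,\ ]$ be a nonzero skew form on the
stalk at the base point. As $T_a$ and $T_b$ are nontrivial unipotent operators, there are nonzero vectors
$v,v'$ such that
\[
T_ax=x+[v,x]\,v,\qquad T_bx=x+[v',x]\,v'.
\]
Put $c=\tr C$ and $q_m=[v,C^mv']$. Then
\begin{equation}\label{eq:qm}
\tr\bigl(T_a\,C^m\,T_b\,C^{-m}\bigr)=2-q_m^2 .
\end{equation}
The operator $CT_a^{-1}$ is conjugate to the local monodromy at $0$, and $(CT_b)^{-1}$ is conjugate to that at
$\oo$. Both have trace $2$, which means that
\[
[v,Cv]=c-2,\qquad [v',Cv']=2-c .
\]
Further, for any $C\in SL_2$ we have $[v,Cv]\,[v',Cv']=q_0^2-c\,q_0q_1+q_1^2$. Indeed, for
$C=\operatorname{diag}(\mu,\mu^{-1})$ and the standard form, the right hand side is
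$(q_1-\mu q_0)(q_1-\mu^{-1}q_0)$, and both sides equal $v_1v_2v'_1v'_2(\mu-\mu^{-1})^2$. The general case
follows by continuity. Therefore
\begin{equation}\label{eq:markov}
q_0^2-c\,q_0q_1+q_1^2=-(c-2)^2 .
\end{equation}

Suppose now that $f\in\la\emptyset\ra$. By Theorem \ref{thm:obstr} and Lemma \ref{lem:wind}, the eigenvalues
of $C$ and of all the operators in \eqref{eq:qm} are roots of unity. So the traces of these operators lie in
$[-2,2]$. That is, $c\in[-2,2]$ and the $q_m$ are real. Then the left hand side of \eqref{eq:markov} is
nonnegative, which forces $c=2$.

It follows that $[v,Cv]=0$, so $Cv=v$. Also $T_av=v$. The loops defining $C$ and $T_a$ generate the
fundamental group of $\{|z|<|b|\}\setminus\{0,a\}$. So the solution $v$ is single-valued there, and hence
holomorphic in the whole disk $|z|<|b|$. But a solution holomorphic at $0$ is a multiple of $f$. This
contradicts the assumption on the radius of convergence. \qed

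\subsection{Diagonals are not finitely generated}\label{subsec:infinite}

\paragraph{The Legendre equation.}
Let
\[
F(x)=\sum_{n\ge0}\binom{2n}n^2\Bigl(\frac x{16}\Bigr)^n={}_2F_1\bigl(\tfrac12,\tfrac12;1;x\bigr).
\]
Its equation has exponents $(0,0)$ at $0$ and $1$, and $(\frac12,\frac12)$ at $\oo$. Take a real base point
$x_0>1$. Let $T$ be the counterclockwise monodromy around $1$, approached along the real axis. Let $C$ be the
counterclockwise monodromy along $|x|=x_0$. Then $T=1+N$ and $C=-(1+N')$ with $N^2=N'^2=0$. Since $CT^{-1}$ is
conjugate to the monodromy at $0$, it has trace $2$, which gives
\begin{equation}\label{eq:legendre}
\tr(NN')=4 .
\end{equation}
In particular, $N$ and $N'$ have no common eigenvector.

\paragraph{An independent family.}
For an odd prime $p$ put
\[
f_p(z)=F\bigl(z(p+1-z)/p\bigr).
\]
Expanding the geometric series, we see that $f_p$ is the diagonal of
\[
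\Bigl(1-\frac{r\,(p+1-rst)(1+s)^2(1+t)^2}{16p}\Bigr)^{-1}.
\]

\begin{thm}\label{thm:infinite}
Let $\Gc\subset\Dc$ be any subset. If $f_p\in\la\Gc\ra$, then some $g\in\Gc$ has two singular points $a,b$
with $|b/a|=p^{\,t}$ for a nonzero rational number $t$.
\end{thm}

\begin{cor}\label{cor:indep}
(a) Each $f_p$ is transcendental over the Hadamard closure of the set of all $f_q$ with $q\ne p$.

(b) The Hadamard closure of a finite subset of $\Dc$ contains only finitely many of the $f_p$.
\end{cor}

\noindent{\sl Proof:} (a) The singular points of $f_q$ are among $1,q,q+1$. None of $q$, $q+1$, $(q+1)/q$ is
a rational power of the odd prime $p$. (b) There are finitely many ratios $|b/a|$, and each is a nonzero
rational power of at most one prime. \qed

\vskip .2cm

For the theorem we need a simple fact about units.

\begin{lem}\label{lem:units}
For each odd prime $q$, let $\eta_q\ne\pm1$ be a unit of a real quadratic field in which $q$ ramifies. Then a
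finite-dimensional subspace $E\subset\EE$ contains the class of $\eta_q$ for only finitely many $q$.
\end{lem}

\noindent{\sl Proof:} The span of those $\eta_q$ which lie in $E$ is generated by finitely many of them, and
these belong to some number field $K$. If $\eta_q$ lies in $E$, then a positive power of it belongs to $K$.
This power is a unit different from $\pm1$, so it is irrational and generates the quadratic field. Hence $q$
ramifies in $K$. \qed

\vskip .2cm

\noindent{\sl Proof of Theorem \ref{thm:infinite}:} Put $\phi(z)=z(p+1-z)/p$, so that
$\phi-1=(z-1)(p-z)/p$. Let $\Lc$ be the pullback under $\phi$ of the local system of the Legendre equation. It
has singularities in $S=\{1,p,p+1\}$. We apply Lemma \ref{lem:wind} to the points $1$ and $p$, with the real
value of $\log p$ and the base point $z=2$.

The function $\phi$ maps the interval $(1,p)$ into $(1,\oo)$ and is unramified at $1$ and $p$. So
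$T_1=T_p=T$. On the circle $|z|=2$ we have $|\phi|\ge2(p-1)/p>1$, and $\phi$ has exactly one zero inside it. So
the monodromy along this circle is the operator $C$ above. Hence $\Lc$ is irreducible and equal to
$\Vc_{f_p}$.

As $\log(p+1)/\log p$ is irrational, the spiral $\ell_m$ of \eqref{eq:spirals} avoids $p+1$ for $m\ne0$. By
\eqref{eq:legendre}, the monodromy along $\gamma_{\ell_m}$ then has trace
\[
2+\tr\bigl(N(1\pm mN')N(1\mp mN')\bigr)=2-m^2(\tr NN')^2=2-16m^2 .
\]
So $E_{\theta_m}(f_p)$ contains the unit $8m^2-1+4m\sqrt{4m^2-1}$. For an odd prime $q$ and $m=(q+1)/2$ we
denote this unit by $\eta_q$. It lies in the field $\QQ\bigl(\sqrt{q(q+2)}\bigr)$, in which $q$ ramifies.

Let $\Gc_0$ be as in Theorem \ref{thm:obstr}, and suppose that the conclusion fails for all $g\in\Gc_0$. Let
$a\ne b$ be singular points of such a $g$. If they lie on one $\theta_m$-line, then
\[
\log(b/a)\equiv t\,(\log p+2\pi im)\pmod{2\pi i\ZZ},\qquad t=\log|b/a|/\log p\neq0 .
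\]
If this holds for two values $m\neq m'$, then $t(m-m')\in\ZZ$, so $t$ is rational, contrary to our assumption.
Thus for all but finitely many $m$, each $\theta_m$-line contains at most one singular point of each
$g\in\Gc_0$.

Let $E$ be the span of the eigenvalues of the local monodromies of the $g\in\Gc_0$. It is finite-dimensional.
For all but finitely many $m$ we get $E_{\theta_m}(f_p)\subset\sum_{g\in\Gc_0}E_{\theta_m}(g)\subset E$. So $E$
contains all but finitely many $\eta_q$, contradicting Lemma \ref{lem:units}. \qed

\subsection{Algebraic pullbacks as generators}\label{subsec:pullback}

Each $f_p$ is a pullback of a hypergeometric series of order $2$. So it is natural to admit such pullbacks as
generators, as is done in \cite{FR, FLQ}. Let $\Pc_N\subset\Dc$ be the set of all series $H(\lambda(z))$, where
$H$ is hypergeometric of order $\le N$ and $\lambda$ is a nonzero algebraic series with $\lambda(0)=0$.

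\begin{thm}\label{thm:pullback}
For each $N$ and each finite $\Gc\subset\Dc$, there is a diagonal of a rational function over $\QQ(i)$ which is
transcendental over $\la\Pc_N\cup\Gc\ra$.
\end{thm}

\paragraph{The eigenvalues of the generators.}
Let $\Omega_N\subset\CC$ be the union of the finite Galois extensions of $\QQ$ whose Galois group has no
non-abelian composition factor of order $>N!$. This class of extensions is closed under compositum, so
$\Omega_N$ is a field. It contains the roots of unity and is closed under extraction of roots. Hence
$\Omega_N^\times$ is the full preimage of a subspace of $\EE$. Every algebraic number lies in some $\Omega_N$.

\begin{lem}\label{lem:omega}
For $h\in\Pc_N$, the eigenvalues of $\Vc_h$ along any loop lie in $\Omega_N$.
\end{lem}

\noindent{\sl Proof:} Let $h=H(\lambda(z))$. The monodromy group of the equation of $H$ is generated by
matrices $U$ and $U'=U+uv^{\mathsf T}$ of size $\le N$ whose eigenvalues are roots of unity. Here $u,v$ are
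column vectors. Let $k$ be a cyclotomic field containing these eigenvalues. The identity
\[
\frac{\det(x-U')}{\det(x-U)}=1-\sum_{j\ge0}(v^{\mathsf T}U^ju)\,x^{-j-1}
\]
shows that all $v^{\mathsf T}U^ju$ lie in $k$. The trace of a monomial in $U$ and $uv^{\mathsf T}$ is either
some $\tr U^j$ or a product of such numbers. The inverses of $U$ and $U'$ are polynomials over $k$ in $U$ and
$U'$. So all elements of the group have their traces, and hence their characteristic polynomials, defined over
$k$. Their eigenvalues have degree $\le N$ over $k$ and therefore lie in $\Omega_N$.

Now let $\gamma$ be a loop along which all branches $\lambda_j$ of $\lambda$ are holomorphic and avoid $0$ and
$1$. Some positive power $\gamma^e$ fixes each $\lambda_j$. The stalk of $\Vc_h$ lies in the sum of the spaces
$\{y\circ\lambda_j\}$, where $y$ runs over the local solutions of the equation of $H$. On each of these spaces
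$\gamma^e$ acts by an element of the above group. So the $e$th powers of the eigenvalues of $\gamma$ lie in
$\Omega_N$, and then so do the eigenvalues themselves. \qed

\paragraph{Proof of Theorem \ref{thm:pullback}.}
We use two known results about the series
\[
H_d(x)=\sum_{n\ge0}\binom{2n}n^{2d}\Bigl(\frac x{16^d}\Bigr)^n
={}_{2d}F_{2d-1}\bigl(\tfrac12,\dots,\tfrac12;1,\dots,1;x\bigr)
\]
and about symplectic groups.
\begin{itemize}
\item[(1)] The monodromy group of the equation of $H_d$ is conjugate to a Zariski dense subgroup of
$Sp_{2d}(\QQ)$. This is a case of the theorems of Levelt and of Beukers and Heckman
\cite[Th. 3.5 and 6.5]{BH}.
\item[(2)] A finitely generated Zariski dense subgroup of $Sp_{2d}(\QQ)$ contains an element whose
characteristic polynomial is irreducible over $\QQ$, with Galois group the full Weyl group
$(\ZZ/2)^d\rtimes S_d$. This is the theorem of Prasad and Rapinchuk on the existence of generic elements
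\cite{PR}.
\end{itemize}

Let $\theta$ be the circular direction and $E=\sum_{g\in\Gc}E_\theta(g)$. As $E$ is finite-dimensional, we can
increase $N$ so that every algebraic number whose class is in $E$ belongs to $\Omega_N$. By
Theorem \ref{thm:obstr} and Lemma \ref{lem:omega}, it is then enough to find a diagonal $f$ for which $\Vc_f$
has, along the unit circle, an algebraic eigenvalue outside $\Omega_N$.

Take $d\ge5$ with $d!/2>N!$. By (1) and (2), there is a loop $\sigma$ in $\CC\setminus\{0,1\}$ whose
eigenvalues are algebraic and have the alternating group of degree $d$ as a composition factor of their Galois
group. So they do not lie in $\Omega_N$. Parametrize $\sigma$ by the unit circle and approximate it uniformly by
a Laurent polynomial $L(z)$ over $\QQ(i)$. Put
\[
\phi(z)=L(z)\,\frac{z^M}{z^M-\varepsilon},
\]
where $M\geq1$ exceeds the order of the pole of $L$ at $0$, and $\varepsilon>0$ is a small rational number. Then
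$\phi(0)=0$, and $\phi$ maps the unit circle to a loop freely homotopic to $\sigma$ in $\CC\setminus\{0,1\}$.

Let $f=H_d\circ\phi$. Writing $\phi(z)=z\psi(z)$, we see that $f$ is the diagonal of
\[
\Bigl(1-16^{-d}\,r\,\psi(rs_1\cdots s_{2d})\prod_{j=1}^{2d}(1+s_j)^2\Bigr)^{-1}.
\]
Away from finitely many points $\phi$ is a finite covering. So the pullback of the equation of $H_d$ has a
monodromy group of finite index in the original one. This group is still Zariski dense in $Sp_{2d}$, hence
irreducible. Therefore $\Vc_f$ is the whole pullback, and its eigenvalues along the unit circle are those of
$\sigma$. \qed

\begin{rem}
The series $H_d$ is itself a Hadamard product of algebraic series. So one rational substitution made after
the Hadamard products cannot, in general, be replaced by substitutions into hypergeometric series of bounded
order made before them.
\end{rem}

\subsection{The Hurwitz product and $E$-functions}\label{subsec:hurwitz}

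The {\em Hurwitz product} of $f=\sum a_nz^n$ and $g=\sum b_nz^n$ is the series $h$ with coefficients
$\sum_k\binom nka_kb_{n-k}$. It preserves $\Dc$. Under the passage from $\sum a_nz^n$ to $\sum a_nz^n/n!$, which
takes $G$-functions to $E$-functions, the Hurwitz product becomes the usual one. The usual product becomes the
derivative of the convolution integral $\int_0^z\Phi(t)\Psi(z-t)\,dt$.

Define the {\em Hurwitz closure} $\la\Gc\ra^+$ as in Definition \ref{def:closure}, but with the Hurwitz product
in (H1) and with only $k=1$ in (H3). Let $F$ be the series of \S\ref{subsec:infinite}.

\begin{thm}
For each odd prime $q$ the series $F(z^q)$ is transcendental over $\la\emptyset\ra^+$. For a finite
$\Gc\subset\Dc$, only finitely many of these series lie in $\la\Gc\ra^+$. In particular, $E$-functions are not
finitely generated under sums, products, convolution integrals and rescalings of the variable.
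\end{thm}

\noindent{\sl Proof:} We now take $X=\CC$. For $f\in\Dc$ put $\check f(w)=w^{-1}f(1/w)$, and let $\Wc_f$ be the
local system spanned by the continuations of $\check f$ from a neighborhood of $\oo$. Put
$E^+(f)=\sum_\theta E_\theta(\Wc_f)$. This space is finite-dimensional, because only finitely many lines of the
plane contain two or more singular points. It is unchanged by rescaling $z$.

For the Hurwitz product $h$ of $f$ and $g$ we have
\[
\check h(w)=\frac1{2\pi i}\oint_{|u|=R}\check f(u)\,\check g(w-u)\,du,\qquad |w|\gg R\gg1 .
\]
So $\Wc_h$ is a subquotient of $\Wc_f*\Wc_g$, by the proof of Proposition \ref{prop:series}(a). Since $\Wc_f$ is
isomorphic to the pullback of $\Vc_f$ under $z=1/w$, the arguments for sums, products, derivatives and algebraic
dependence apply without change. For a hypergeometric series the singularities in the $w$-plane are $0$ and $1$.
Each $\theta$-loop is then contractible or surrounds one of $0,1,\oo$, so $E^+=0$. As in
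Theorem \ref{thm:obstr}, we deduce from Theorem \ref{thm:conv} that
\[
E^+(f)\,\subset\,\sum_{g\in\Gc}E^+(g)\qquad\text{for all }f\in\la\Gc\ra^+ .
\]

Now let $f=F(z^q)$, and consider the pullback of the Legendre equation under $x=w^{-q}$. Its only real singular
points are $0$ and $1$. The interval $(0,1)$ is mapped onto $(1,\oo)$, so the monodromies around these two points
are $C^{-q}$ and $T$. They have no common eigenvector, so the pullback is equal to $\Wc_f$. By
\eqref{eq:legendre}, the monodromy around the real line has trace
\[
\tr(TC^{-q})=-\tr\bigl((1+N)(1-qN')\bigr)=4q-2 .
\]
Thus $E^+(f)$ contains the unit $2q-1+2\sqrt{q(q-1)}$. It is not a root of unity, which proves the first
statement. The second follows from Lemma \ref{lem:units}, and the third is its translation to $E$-functions.
\qed


\begin{thebibliography}{99}

\bibitem{AMF} J.-P. Allouche, M. Mend\`es France, Hadamard grade of power series,
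{\em J. Number Theory} {\bf 131} (2011); arXiv:1101.0526.

\bibitem{andre} Y. Andr\'e, {\em $G$-functions and Geometry}, Vieweg, 1989.

\bibitem{BH} F. Beukers, G. Heckman, Monodromy for the hypergeometric function ${}_nF_{n-1}$,
{\em Invent. Math.} {\bf 95} (1989), 325--354.

\bibitem{BR} M. Bogner, S. Reiter, On symplectically rigid local systems of rank four and Calabi-Yau operators,
{\em J. Symbolic Comput.} {\bf 48} (2013), 64--100.

\bibitem{ecalle} J. \'Ecalle, {\em Les fonctions r\'esurgentes}, I--III, Publ. Math. d'Orsay, 1981--1985.

\bibitem{FR} S. Fischler, T. Rivoal, On Siegel's problem for $E$-functions, arXiv:1910.06817.

\bibitem{FJ} J. Fres\'an, P. Jossen, A non-hypergeometric $E$-function, {\em Ann. of Math.} {\bf 194} (2021).

\bibitem{FLQ} J. Fres\'an, Y. H. J. Lam, Y. Qin, On Siegel's problem and Dwork's conjecture for $G$-functions,
arXiv:2502.02147.

\bibitem{HKM} A. Harder, J. Kramer-Miller, The diagonal and Hadamard grade of hypergeometric functions,
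arXiv:2504.10354.

\bibitem{jungen} R. Jungen, Sur les s\'eries de Taylor n'ayant que des singularit\'es
alg\'ebrico-logarithmiques sur leur cercle de convergence, {\em Comment. Math. Helv.} {\bf 3} (1931).

\bibitem{KS} M. Kapranov, Y. Soibelman, Resurgence and perverse sheaves, arXiv preprint, December 2025.

\bibitem{katz} N. Katz, {\em Rigid Local Systems}, Ann. of Math. Studies 139, Princeton Univ. Press, 1996.

\bibitem{lipshitz} L. Lipshitz, The diagonal of a $D$-finite power series is $D$-finite,
{\em J. Algebra} {\bf 113} (1988).

\bibitem{PM} R. P\'erez-Marco, Local monodromy formula of Hadamard products, arXiv:2011.10497.

\bibitem{PR} G. Prasad, A. S. Rapinchuk, Generic elements in Zariski-dense subgroups and isospectral locally
symmetric spaces, in: {\em Thin Groups and Superstrong Approximation}, MSRI Publ. 61, Cambridge Univ. Press, 2014.

\bibitem{reiter} S. Reiter, On the construction of Calabi-Yau operators, arXiv:2508.03299.

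\bibitem{RR} T. Rivoal, J. Roques, Hadamard products of algebraic functions,
{\em J. Number Theory} {\bf 145} (2014).

\bibitem{siegel} C. L. Siegel, {\em Transcendental Numbers}, Ann. of Math. Studies 16, Princeton Univ. Press, 1949.

\bibitem{stanley} R. P. Stanley, Differentiably finite power series, {\em European J. Combin.} {\bf 1} (1980).

\bibitem{zagier} D. Zagier, Integral solutions of Ap\'ery-like recurrence equations, in:
{\em Groups and Symmetries}, CRM Proc. Lecture Notes 47, Amer. Math. Soc., 2009.

\end{thebibliography}

\end{document}
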